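\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\LSym}{L\mathrm{Sym}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}

\title[Operations on Hodge cohomology]{Operations on Hodge cohomology in positive characteristic}
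\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We determine all cohomology operations $H^n(-,\Omega^a)\to H^m(-,\Omega^b)$, $n\ge 1$, over a perfect field of characteristic $p$. They form a tensor product of derived symmetric algebras, indexed by monomials of the kind found in the dual Steenrod algebra. In particular, we obtain a closed formula for the Poincar\'e series of the stable operations.

The main step is the computation of $\Ext^*_\cO(G(\Omega^1),\cO)$ on the big smooth site, for every strict polynomial functor $G$. We show that these groups are obtained by evaluation on a polynomial ring with one generator of degree two.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$. The Hodge cohomology groups $H^n(X,\Omega^a)$ are defined for smooth varieties over $k$, and more generally for smooth stacks and simplicial schemes. A \emph{cohomology operation} is a transformation of set-valued functors
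$$H^n(-,\Omega^a)\to H^m(-,\Omega^b)$$
which is natural in this generality (see section \ref{subsec-op}). Operations are the same thing as classes in $H^m(K(\Omega^a,n),\Omega^b)$, where $K(\Omega^a,n)$ is the Eilenberg--Mac Lane object of the sheaf of $a$-forms. To compute these groups is the analogue for Hodge cohomology of the problem solved by Cartan and Serre for singular cohomology. For motivic cohomology away from the characteristic, the operations were determined in \cite{Voe,HKO}. At the characteristic, motivic operations were constructed in \cite{Prim,AE}, and Bachmann and Hopkins have recently classified them \cite{BH}.

On real manifolds, natural operations on forms of positive degree are built from the exterior product and the de Rham differential \cite{FH,NS}. In characteristic $p$ there are many other operations. Priddy and Breen described those of $H^*(-,\cO)$ in terms of the Frobenius map and Steenrod powers \cite{Priddy,Breen}. The obstruction to lifting modulo $p^2$ gives a map $\Omega^1\to\cO[2]$ \cite{DI}. Antieau, Bhatt and Mathew found nonzero differentials on page $p$ of the Hochschild--Kostant--Rosenberg spectral sequence \cite{ABM}, and Mundinger explained them, for liftable varieties, by a natural map $V:\Omega^1\to\Omega^p[p-1]$ \cite{Mun}.

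If $a=0$, then $K(\Omega^a,n)$ is a simplicial affine space, and the classification reduces to classical computations. For $a\ge1$ the sheaf $\Omega^a$ is neither representable nor $\mathbb{A}^1$-invariant. To our knowledge the classification was open in this case, even for $a=1$ and $b=0$.

\bigskip

In this article we solve the problem for all $a$, $b$, $m$ and all $n\ge1$. For $d\in\Z$, let
$$\cS(d)=\bigoplus_{e\ge0}H^*\big(\LSym^e(k[-d])\big)$$
be the derived symmetric algebra on one generator of cohomological degree $d$. We call $e$ the \emph{weight}. These algebras are classical, see section \ref{subsec-LSym}. Consider the monomials $\mu$ of the algebra
$$\Lambda(\delta,\kappa,\tau_1,\tau_2,\dots)\otimes k[\xi_0,\xi_1,\dots]\;,$$
and define four additive functions of $\mu$ by the table
$$\begin{array}{c|cccc}
 &\delta&\kappa&\xi_j&\tau_j\\ \hline
f&0&1&1&1\\
w&1&0&p^j&p^j\\
c&1&0&1&0\\
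\eta&0&1&0&0
\end{array}$$
Let $\cM_a$ be the set of monomials with $f(\mu)=a$. We say that an operation $\theta$ has weight $e$ if $\theta(\lambda x)=\lambda^e\theta(x)$ for all scalars $\lambda$, over all perfect extensions of $k$.

\begin{theorem}\label{thm-main}
Let $a\ge0$ and $n\ge1$. There is an isomorphism of $k$-algebras
$$\bigoplus_{m,b}H^m(K(\Omega^a,n),\Omega^b)\;\simeq\;\bigotimes_{\mu\in\cM_a}\cS\big(n-c(\mu)\big)\;.$$
An element of degree $t$ and weight $e$ in the factor indexed by $\mu$ corresponds to an operation of weight $e$, with
$$b=e\,w(\mu)\;,\qquad m=t+e\,w(\mu)+2e\,\eta(\mu)\;.$$
\end{theorem}

The product on the left is that of cohomology with coefficients in $\bigoplus_b\Omega^b[b]$. The theorem has the following consequences.
\begin{itemize}
\item The operations of weight one have a basis $(\theta_\mu)_{\mu\in\cM_a}$. The variables $\xi_j$ and $\tau_j$ are counterparts of Milnor's generators, $\delta$ accounts for the de Rham differential, and $\kappa$ for the obstruction to lifting.
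\item The stable operations have an explicit Poincar\'e series (corollary \ref{cor-stable}).
\item No nonconstant operation lowers the degree of forms by more than one. For $a\ge2$, exactly one operation up to scalars lowers it by one (corollary \ref{cor-lower}).
\end{itemize}

The proof rests on a computation in the category of $\cO$-modules on the big site.

\begin{theorem}\label{thm-core}
Let $G$ be a homogeneous strict polynomial functor of degree $v$. Then
$$\Ext^i_\cO(G(\Omega^1),\cO)\simeq\begin{cases}G(k)^\vee&\text{if }i=2v,\\ 0&\text{otherwise,}\end{cases}$$
naturally in $G$ and compatibly with tensor products.
\end{theorem}

\bigskip

The paper is organized as follows. Section \ref{sec-background} fixes notations and states the results that we quote. In section \ref{sec-lin} we prove a finiteness property of $\Omega^a$, and we express the $\cO$-cohomology of an Eilenberg--Mac Lane object through $\cO$-linear extension groups.

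In section \ref{sec-core} we prove theorem \ref{thm-core}. The inputs are the formula of Cha{\l}upnik and Touz\'e for extensions between twisted functors \cite{Cha,Tou}, and a comparison theorem of Djament and Touz\'e \cite{DT}. The formula computes extension groups by evaluating a functor on a certain graded vector space. We show that this space carries the structure of a polynomial ring $k[\sigma]$, and that the formula remains natural for maps which involve the multiplication of $\cO$. This allows us to apply it to the cotangent complex.

In section \ref{sec-main} we pass from coefficients in $\cO$ to coefficients in $\Omega^b$ and prove theorem \ref{thm-main}. Section \ref{sec-appl} contains the applications.

Three questions are not treated here. We do not classify the unstable operations defined on $H^0$, because the finiteness argument of section \ref{sec-lin} needs $n\ge1$. We do not compute the composition of operations. Finally, as is usual in the motivic setting, operations act on simplicial objects, and we do not claim that each of them is detected on a variety.

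\section{Background and notations}\label{sec-background}

\subsection{Presheaves on affine spaces}
Let $\Pol$ be the category of polynomial $k$-algebras in finitely many variables. A \emph{presheaf} is a covariant functor on $\Pol$. For example, $\cO(A)=A$ and $\Omega^a(A)=\Omega^a_{A/k}$. We call a scheme \emph{elementary} if it is a finite disjoint union of affine spaces.

If $X$ is a presheaf of sets, $\cO[X]$ denotes the $\cO$-module whose value on $A$ is the free $A$-module on $X(A)$. If $X$ is elementary, $\cO[X]$ is projective and $\Hom_\cO(\cO[X],N)=N(X)$. For a complex of $\cO$-modules $M$ and a simplicial presheaf $K$, we put
$$\Psi(M)=\RHom_\cO(M,\cO)\;,\qquad \RG(K,N)=\RHom_\cO(\cO[K],N)\;.$$

We work in derived $\infty$-categories, and naturality is understood in that sense. A complex is \emph{$m$-connective} if $H_i=0$ for $i<m$. We identify connective (that is, $0$-connective) complexes with simplicial modules. For a simplicial module $M$ we put $M[n]=M\otimes\widetilde{\Z}[\Delta^n/\partial\Delta^n]$, and $K(M,n)$ is the underlying simplicial presheaf of $M[n]$.

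The functor $\Psi$ turns the realization of a simplicial object into a totalization. When the terms are connective, each cohomology group of this totalization depends on a finite number of terms only. So these totalizations commute with direct sums.

\subsection{Operations as cohomology classes}\label{subsec-op}
Let $F$ be a presheaf of spaces or of complexes. Its left Kan extension to all commutative $k$-algebras is
$$LF(B)=\operatorname*{hocolim}_{P\to B,\ P\in\Pol}F(P)\;.$$
It can be computed by applying $F$, extended by filtered colimits, to a simplicial polynomial resolution of $B$. For $F=\Omega^a$ one gets the derived exterior power $L\Omega^a_B$ of the cotangent complex $L_B$. For $F=K(\Omega^a,n)$ one gets $K(L\Omega^a_B,n)$.

We define an operation to be a natural transformation of functors on the homotopy category of simplicial Zariski sheaves on smooth $k$-schemes.

\begin{lemma}
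The operations $H^n(-,\Omega^a)\to H^m(-,\Omega^b)$ correspond bijectively to the elements of $H^m\RG(K(\Omega^a,n),\Omega^b)$, computed on $\Pol$.
\end{lemma}
\begin{proof}
By the Yoneda lemma, operations are homotopy classes of maps of sheaves $K(\Omega^a,n)\to K(\Omega^b,m)$. On smooth affine schemes both presheaves already satisfy descent, since coherent sheaves have no higher cohomology there. So we may take maps of presheaves on smooth affine schemes. If $B$ is smooth, then $L\Omega^a_B=\Omega^a_B$. Hence the source is left Kan extended from $\Pol$, and the lemma follows by adjunction.
\end{proof}

\subsection{Derived symmetric powers}\label{subsec-LSym}
The functors $\LSym^e$ and $L\Lambda^e$ are defined on unbounded complexes of vector spaces. They commute with realizations and with finite totalizations \cite[Section 3]{BM}, \cite[Section 4.2]{Rak}. The algebras $\LSym$ and $L\Lambda$ turn direct sums into tensor products. We use the d\'ecalage formulas \cite[I.4.3.2]{Ill}:
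$$\LSym^e(V[1])\simeq L\Lambda^e(V)[e]\;,\qquad L\Lambda^e(V[1])\simeq L\Gamma^e(V)[e]\;.$$

The algebra $\cS(0)$ is polynomial on one generator. For $d<0$, the Dold--Thom theorem identifies $\cS(d)$ with the homology $H_*(K(\Z,-d);k)$, which was computed by Cartan. For $d>0$ we have $\cS(d)=H^*(K(\mathbb{G}_a,d),\cO)$, and this algebra is computed in \cite{Priddy,Breen}. The following part of that computation is used in corollary \ref{cor-stable} only. For $d>0$, the part of $\cS(d)$ of positive weight lies in degrees $\ge d$. In degrees $<2d$ it is concentrated in the weights $p^h$, $h\ge0$. In this range the part of weight $p^h$ has Poincar\'e series $z^dA_h(z)$, where
$$A_h(z)=\prod_{j=0}^{h-1}\frac{1+z^{2p^j-1}}{1-z^{2p^{j+1}-2}}\;.$$
This series counts the admissible Steenrod monomials of length $h$, with $P^0$ (or $Sq^0$) allowed as a factor.

\subsection{Strict polynomial functors}
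We call \emph{finite} a homogeneous strict polynomial functor with finite dimensional values \cite{FS}. Let $\cP$ be the category of arbitrary direct sums of finite functors. It contains the identity $I$, the Frobenius twist $I^{(1)}$ and $\Sym=\bigoplus_d S^d$, and it is stable under composition. For a tuple $\nu$ we put $S^\nu=S^{\nu_1}\otimes\dots\otimes S^{\nu_r}$.

A functor $G\in\cP$ can be evaluated on vector spaces of any dimension. It can also be evaluated on graded vector spaces, the grading of the result being given by the action of $\mathbb{G}_m$. Finally, it defines a functor $G_A$ on projective modules over any commutative $k$-algebra $A$, with $G_A(A\otimes V)=A\otimes G(V)$. We write $G(\Omega^1)$ for the $\cO$-module $A\mapsto G_A(\Omega^1_A)$.

Let $\cF$ be the category of all functors from finite dimensional vector spaces to vector spaces. Let $E$ be the graded vector space equal to $k$ in every even degree $\ge0$ and to zero elsewhere.

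\begin{theorem}[Cha{\l}upnik, Touz\'e, Djament--Touz\'e]\label{thm-quoted}
Assume that $k$ is infinite. Let $G$ be a finite functor of degree $d$, and let $\nu$ be a tuple with sum $d$. There is a graded isomorphism
$$\Ext^*_\cF(G,S^\nu)\simeq\Hom_\cP(G,S^\nu(E\otimes I))\;,$$
natural in $G$ and $S^\nu$, and compatible with tensor products.
\end{theorem}

Indeed, let $E_r$ be the part of $E$ of degree $<2p^r$. By \cite[Thm 5.6]{Tou}, which refines \cite[Thm 4.3]{Cha}, the formula with $E_r$ in place of $E$ computes the extension groups between $G^{(r)}$ and $S^{\nu\,(r)}$ in strict polynomial functors, compatibly with products and with the passage from $r$ to $r+1$. Over an infinite perfect field, the colimit over $r$ of these groups is $\Ext^*_\cF(G,S^\nu)$, compatibly with products \cite[Thm 8 and Example 10]{DT}. We also recall that $\cP\to\cF$ is fully faithful when $k$ is infinite.

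\section{Linearization of Eilenberg--Mac Lane objects}\label{sec-lin}

The main results of this section are propositions \ref{prop-pc} and \ref{prop-lin}. Together, they reduce the cohomology of Eilenberg--Mac Lane objects to extension groups between $\cO$-modules.

\subsection{Finiteness}
We say that a complex of $\cO$-modules $M$ is \emph{$m$-finite} if there is a map $P\to M$ with $m$-connective cone, where $P$ is a bounded complex of modules $\cO[X]$ with $X$ elementary. If $M$ is connective, $P$ may be chosen in nonnegative homological degrees. We call $M$ \emph{pseudo-coherent} if it is $m$-finite for every $m$.

The usual formal properties hold. The $m$-finite complexes are stable under extensions. The cone of a map from an $(m-1)$-finite complex to an $m$-finite complex is $m$-finite. A connective complex is pseudo-coherent if and only if it has a simplicial model with terms $\cO[X_j]$, $X_j$ elementary. Such complexes are stable under realizations. If $M$ is pseudo-coherent, then $\RHom_\cO(M,-)$ commutes with direct sums of $\cO$-modules.

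Let $F$ be a functor from sets to simplicial $\cO$-modules. For a presheaf of sets $X$, we define $F(X)$ by $F(X)(A)=F(X(A))(A)$. For $N\ge0$, let $F_{\le N}(X)$ be the realization of the bar construction
$$[j]\mapsto\bigoplus_{S_0\to\dots\to S_j}F(S_0)\otimes k[X^{S_j}]\;,$$
in which the $S_i$ range over the sets $\{1,\dots,l\}$, $0\le l\le N$. Observe that these direct sums are finite.

\begin{lemma}\label{lm-skeleton}
Assume that there is a decomposition $F(S)=\bigoplus_T F_T$, indexed by the finite subsets $T\subset S$ and compatible with inclusions of sets. Then the cone of the natural map $F_{\le N}(X)(A)\to F(X)(A)$ is the sum of the $F_T(A)$ for $T\subset X(A)$, $|T|>N$.
\end{lemma}
\begin{proof}
The source is the homotopy colimit of the $F(S)(A)$ over the category of maps $S\to X(A)$ with $|S|\le N$. The poset of subsets of $X(A)$ with at most $N$ elements is cofinal in this category, because taking the image is left adjoint to its inclusion. On this poset, the summand $F_T$ is the left Kan extension of its value at $T$. Its homotopy colimit is therefore $F_T$.
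\end{proof}

\begin{lemma}\label{lm-LG}
Let $G$ be a finite functor. If a connective complex of $\cO$-modules $M$ is $m$-finite, then so is $LG(M)$.
\end{lemma}
\begin{proof}
Lemma \ref{lm-skeleton} applies to $F(S)=\cO\otimes G(k[S])$, with $F_T$ given by the weight spaces whose support is $T$. Here $F_T=0$ for $|T|>\deg G$. So $G(\cO[X])=F_{\le\deg G}(X)$ is pseudo-coherent for $X$ elementary. By realization, $LG(P)$ is pseudo-coherent for every connective pseudo-coherent $P$.

Now let $P\to M$ have $m$-connective cone. Over each $A$, this map is equivalent to a termwise split injection of projective simplicial modules which is bijective in degrees $<m$. So the cone of $LG(P)\to LG(M)$ is $m$-connective, and $LG(M)$ is $m$-finite.
\end{proof}

The next proof is an induction of the same type as Deligne's construction of the Breen--Deligne resolution.

\begin{proposition}\label{prop-pc}
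For every finite functor $G$, the module $G(\Omega^1)$ is pseudo-coherent. In particular, so is $\Omega^a$.
\end{proposition}
\begin{proof}
The identity functor of $\Fp$-vector spaces has a resolution by finite sums of functors $V\mapsto\Fp[V^r]$ \cite[Prop 10.1]{FLS}. Evaluating it on $\cO$ and taking tensor powers, we see that the $\cO$-modules $\cO\otimes_{\Fp}\cO^{\otimes_{\Fp}j}$ are pseudo-coherent. Hence the Hochschild complex $C$ of $\cO$ over $\Fp$ is pseudo-coherent. As $k$ is perfect, the Hochschild--Kostant--Rosenberg theorem gives $H_a(C)=\Omega^a$. In particular the truncation $C_{\ge1}$, which is the fibre of $C\to\cO$, is pseudo-coherent.

Assume that $\Omega^1$ is $m$-finite. This holds for $m=0$. By lemma \ref{lm-LG} all the $\Omega^a$ are $m$-finite, so the truncation $C_{\ge2}$ is $(m+2)$-finite. The cone $\Omega^1[1]$ of $C_{\ge2}\to C_{\ge1}$ is then $(m+3)$-finite, and $\Omega^1$ is $(m+2)$-finite. By induction $\Omega^1$ is pseudo-coherent, and lemma \ref{lm-LG} gives the general case.
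\end{proof}

\subsection{Linearization}
If $N$ is a projective $A$-module, the map $x\mapsto x^{\otimes e}$ extends to an $A$-linear map $A[N]\to\Gamma^e_A(N)$. For a connective complex of $\cO$-modules $M$, we obtain maps $\cO[K(M,n)]\to L\Gamma^e(M[n])$ which are compatible with comultiplications. They give a natural map of algebras
$$\gamma_M:\ \bigoplus_{e\ge0}\Psi\big(L\Gamma^e(M[n])\big)\to\RG(K(M,n),\cO)\;.$$

\begin{proposition}\label{prop-lin}
Let $M$ be connective and pseudo-coherent, and let $n\ge1$. Then $\cO[K(M,n)]$ is pseudo-coherent, and $\gamma_M$ is an equivalence.
\end{proposition}
\begin{proof}
{\bf Step 1.} The functors $\cO[K(-,n)]$ and $L\Gamma^e(-[n])$ commute with realizations, and the resulting totalizations commute with the sum over $e$. So we may assume that $M=\cO[X]$ with $X$ elementary.

{\bf Step 2.} We apply lemma \ref{lm-skeleton} to the functors
$$F(S)=\cO[K(\cO[S],n)]\;,\qquad F^e(S)=\Gamma^e(\cO[S][n])\;.$$
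The summand $F_T$ is the tensor product of $|T|$ copies of the reduced chains of $K(\cO,n)$. The summand $F^e_T$ is a sum of tensor products of $|T|$ factors $\Gamma^{e'}(\cO[n])$ with $e'\ge1$. Both are $n|T|$-connective. Since $n\ge1$, in a given range of degrees we may replace $F(X)$ and all the $F^e(X)$ by $F_{\le N}(X)$ and $F^e_{\le N}(X)$, with $N$ independent of $e$.

{\bf Step 3.} For $S$ finite, $K(\cO[S],n)$ is the simplicial affine space associated with the simplicial vector space $V=k[S][n]$. So $F_{\le N}(X)$ is pseudo-coherent, which gives the first assertion. The bar constructions involve finite sums only. Thus, for the second assertion, it remains to check that
$$\bigoplus_e\Psi(F^e(S)\otimes k[Y])\to\Psi(F(S)\otimes k[Y])$$
is an equivalence when $S$ is finite and $Y$ is an affine space. Both sides are the cosimplicial algebra $\Sym(V^\vee)\otimes\cO(Y)$, and the map is the identity.
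\end{proof}

\subsection{Extension of scalars}\label{subsec-bc}
Let $k'$ be a perfect extension of $k$. Let $M$ be one of the complexes $G(\Omega^1)$ or $\cO[K(\Omega^a,n)]$, with $G$ finite and $n\ge1$, and let $M'$ be the corresponding complex over $k'$. Choose a resolution $\cO[X_\bullet]\to M$ with the $X_j$ elementary. Take left Kan extensions and evaluate on polynomial $k'$-algebras. Since $L_{k'/k}=0$, the result is a resolution $\cO[X_{\bullet}\otimes k']\to M'$. Therefore
$$\RHom_\cO(M,\Omega^b)\otimes k'\simeq\RHom_\cO(M',\Omega^b)\;.$$
The same argument applies to the pseudo-coherent complexes built from $\Omega^1$ in section \ref{sec-main}, and it is compatible with products and with the maps $\gamma_M$. So we may enlarge $k$ in order to check a property of a map which is already defined over $k$.

\section{Extensions by the structure sheaf}\label{sec-core}

In this section we prove theorem \ref{thm-core}. Until the last step of its proof, we assume that $k$ contains an element $\lambda$ which is transcendental over $\Fp$.

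\subsection{Extension groups as values on a polynomial ring}
Let $\cA$ be the category of presheaves of $k$-vector spaces, and put $\Phi^i(F)=\Ext^i_\cA(F,\cO)$. The multiplication of $\cO$ gives cup products
$$\Phi^i(F)\otimes\Phi^j(F')\to\Phi^{i+j}(F\otimes F')\;.$$
Let $U$ be the functor which sends an algebra to its underlying vector space. We extend each $T\in\cF$ to all vector spaces by filtered colimits, so that $TU\in\cA$. The multiplication of algebras is a map $\pi:\Sym\, U\to U$.

Let $R$ be the graded dual of $E$. Thus $R_i=k$ for even $i\ge0$, and $R_i=0$ otherwise.

\begin{lemma}\label{lm-Phi}
For $T\in\cP$ there are isomorphisms $\Phi^i(TU)\simeq(T(R)_i)^\vee$, natural in $T$. They identify cup products with tensor products of linear forms.
\end{lemma}
\begin{proof}
The functor $T\mapsto TU$ from $\cF$ to $\cA$ is exact and commutes with sums. It sends the projective $k[\Hom_k(V,-)]$ to the projective $k[\Hom_{\Pol}(\Sym\,V,-)]$. So for every $N\in\cA$ we have
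\begin{equation}\label{eq-adj}
\Ext^*_\cF(T,N\circ\Sym)\simeq\Ext^*_\cA(TU,N)\;.
\end{equation}
For $N=\cO$, this map is precomposition by $U$ followed by $\pi_*$, so it respects products.

Both sides of the lemma turn direct sums into products, so we may assume that $T$ is finite of degree $d$. Let $[\lambda]$ denote the endomorphism of an object of $\cF$ induced by the homothety of ratio $\lambda$. Then $[\lambda]-\lambda^d$ is zero on $T$ and invertible on $\bigoplus_{l\ne d}S^l$. Hence $\Phi^*(TU)=\Ext^*_\cF(T,S^d)$. By theorem \ref{thm-quoted} this equals $\Hom_\cP(T,S^d(E\otimes I))$, which is the graded dual of $T(R)$ by the Yoneda lemma \cite[Thm 2.10]{FS}. These identifications are multiplicative.
\end{proof}

The product $U\otimes U\to U$ and the unit $k\to U$ are morphisms of $\cA$. Applying $\Phi^*$ and dualizing, we get maps $R\otimes R\to R$ and $k\to R$. By lemma \ref{lm-Phi}, they make $R$ into a commutative graded algebra. The element $\mathrm{id}\in\Phi^0(U)$ corresponds to the augmentation $R\to k$. We denote by $\pi_R:\Sym(R)\to R$ the multiplication of this algebra.

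\begin{lemma}\label{lm-pi}
For $T\in\cP$, the map $\Phi^*(T(\pi))$ is dual to $T(\pi_R)$.
\end{lemma}
\begin{proof}
We reduce to tensor powers, as in the proof of \cite[Thm 5.6]{Tou}. For $T=I$, the composite of $\pi$ with the surjection $U^{\otimes d}\to S^dU$ is the iterated product, so the statement follows from the definition of the algebra $R$. The case $T=\otimes^d$ follows, since $\Phi^*(U^{\otimes d})$ is spanned by cup products.

The two maps to be compared are natural transformations
$$\Phi^i(TU)\to\Phi^i\big((T\circ\Sym)U\big)\;.$$
By lemma \ref{lm-Phi}, their source and target are exact functors of $T$. So the class of functors $T$ for which they agree is stable under sums, subobjects and quotients. Every finite functor is a quotient of a sum of tensor products of divided powers, and these embed in tensor powers.
\end{proof}

\begin{lemma}\label{lm-poly}
The algebra $R$ is a polynomial ring $k[\sigma]$, with $\sigma$ of degree $2$.
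\end{lemma}
\begin{proof}
It suffices to show that the Frobenius map $R^{(1)}\to R$ is injective. Indeed $R$ is then reduced, so the powers of a nonzero $\sigma\in R_2$ span all the $R_{2i}$.

Let $\iota:I^{(1)}\to S^p$ be the inclusion, and let $\varphi=\pi\circ\iota:I^{(1)}U\to U$. By lemmas \ref{lm-Phi} and \ref{lm-pi}, the Frobenius map of $R$ is dual to $\Phi^*(\varphi)$. We have to prove that $\Phi^*(\varphi)$ is surjective.

{\bf Step 1.} Let $x\in\Ext^i_\cF(I,I)$ be represented by an exact sequence of functors. Evaluate this sequence on the linear map $\varphi_A:A^{(1)}\to A$. We get a morphism of exact sequences, natural in $A$, which equals $\varphi_A$ at both ends. Thus
$$\varphi^*(xU)=\varphi_*(xI^{(1)}U)\;.$$
In terms of \eqref{eq-adj}, this says that $\Phi^*(\varphi)$ is the composite
$$\Ext^*_\cF(I,I)\xrightarrow{\ x\mapsto xI^{(1)}\ }\Ext^*_\cF(I^{(1)},I^{(1)})\xrightarrow{\ \iota_*\ }\Ext^*_\cF(I^{(1)},S^p)\;.$$
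The first map is bijective, because $I^{(1)}$ is an equivalence of categories over a perfect field.

{\bf Step 2.} For the second map we use the parity argument of \cite[Section 4.1]{Tou}. Troesch's construction \cite{Tro}, \cite[Def 4.2]{Tou} gives a finite exact sequence
$$0\to I^{(1)}\xrightarrow{\iota}J^0\to J^1\to J^2\to\cdots$$
with $J^0=S^p$. Each $J^s$ is a finite sum of functors $S^\nu$ of degree $p$. If $s$ is odd, each of these $\nu$ has at least two nonzero entries. For such a $\nu$ we have $\Hom_\cP(I^{(1)},S^\nu(E\otimes I))=0$ \cite[Lemma 2.3]{Tou}. So by theorem \ref{thm-quoted}, the spectral sequence
$$E_1^{s,t}=\Ext^t_\cF(I^{(1)},J^s)\Longrightarrow\Ext^{s+t}_\cF(I^{(1)},I^{(1)})$$
is concentrated in bidegrees with $s$ and $t$ even. It degenerates, and its edge map $\iota_*$ is surjective.
\end{proof}

In particular $R$ is an object of $\Pol$, so that we can evaluate presheaves on it.

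\begin{proposition}\label{prop-eval}
Let $T,T'\in\cP$, and let $g:TU\to T'U$ be any morphism of presheaves of vector spaces. Then $\Phi^*(g)$ is the graded dual of $g_R:T(R)\to T'(R)$.
\end{proposition}
\begin{proof}
By \eqref{eq-adj} in degree zero, $g$ is the composite
$$TU\xrightarrow{\ \tilde gU\ }(T'\circ\Sym)U\xrightarrow{\ T'(\pi)\ }T'U$$
for a morphism $\tilde g:T\to T'\circ\Sym$ of $\cF$. As $k$ is infinite, $\tilde g$ is a morphism of $\cP$. Lemma \ref{lm-Phi} applies to the first arrow, and lemma \ref{lm-pi} to the second.
\end{proof}

\begin{remark}
The graded space $R$ is dual to the Mac Lane cohomology of $k$, whose relation with extensions of $\mathbb{G}_a$ goes back to \cite{Breen,FLS}. Lemma \ref{lm-poly} is parallel to B\"okstedt's theorem $\mathrm{THH}_*(k)=k[\sigma]$, which we do not use.
\end{remark}

\subsection{Proof of theorem \ref{thm-core}}
We may assume that $G$ is finite.

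\medskip\noindent
{\bf Step 1: Induced modules.} For $T\in\cP$, adjunction and lemma \ref{lm-Phi} give $\Ext^i_\cO(\cO\otimes TU,\cO)=(T(R)_i)^\vee$. In other words, for $B=\cO\otimes TU$ we have
\begin{equation}\label{eq-induced}
\Ext^i_\cO(B,\cO)\simeq\big((B(R)\otimes_Rk)_i\big)^\vee\;.
\end{equation}
This isomorphism is natural for all $\cO$-linear maps between such modules. Indeed, a map $\cO\otimes TU\to\cO\otimes T'U$ corresponds to a morphism $g:TU\to(I\otimes T')U$ of $\cA$. It acts on extension groups by $x\mapsto g^*(\mathrm{id}\cup x)$. By proposition \ref{prop-eval}, this is dual to the composite of $g_R$ with the augmentation $R\otimes T'(R)\to T'(R)$.

\medskip\noindent
{\bf Step 2: The standard resolution.} For $A\in\Pol$, let $P_\bullet\to A$ be the standard simplicial resolution, $P_s=\Sym^{\circ(s+1)}(A)$. The modules
$$A\otimes_{P_s}\Omega^1_{P_s}=A\otimes\Sym^{\circ s}(A)$$
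form a simplicial resolution of the free module $\Omega^1_A$ by free modules. Its augmentation is a homotopy equivalence, and it remains one after applying $G_A$. So we get a resolution $B_\bullet\to G(\Omega^1)$ with $B_s=\cO\otimes(G\circ\Sym^{\circ s})U$. By \eqref{eq-induced}, the associated spectral sequence reads
$$E_1^{s,t}=\big((B_s(R)\otimes_Rk)_t\big)^\vee\Longrightarrow\Ext^{s+t}_\cO(G(\Omega^1),\cO)\;,$$
and $d_1$ is dual to the differential of $B_\bullet(R)\otimes_Rk$.

Now $B_\bullet(R)$ is a graded free resolution of the free $R$-module $G_R(R\,d\sigma)$. So the homology of $B_\bullet(R)\otimes_Rk$ is $G(k\,d\sigma)$, placed in bidegree $(s,t)=(0,2v)$. This gives the formula of the theorem.

The isomorphism is induced by the edge map, which is the restriction along $\cO\otimes GU\to G(\Omega^1)$. It is therefore natural in $G$ and compatible with products.

\medskip\noindent
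{\bf Step 3: Arbitrary perfect fields.} Let $k$ be any perfect field of characteristic $p$. By section \ref{subsec-bc} and step 2, the vanishing statement holds over $k$. For the same reason $\Ext^2_\cO(\Omega^1,\cO)$ is spanned by one class $y$, and the map
$$\Ext^{2v}_\cO(S^v(\Omega^1),\cO)\to\Ext^{2v}_\cO((\Omega^1)^{\otimes v},\cO)$$
is an isomorphism onto the line spanned by $y^{\cup v}$. Let $y_v$ be the preimage of $y^{\cup v}$. The maps
$$G(k)^\vee=\Hom_\cP(G,S^v)\to\Ext^{2v}_\cO(G(\Omega^1),\cO)\;,\qquad g\mapsto g^*y_v\;,$$
are defined over $k$ and natural in $G$. By step 2 they become multiplicative isomorphisms after extension of scalars. So they are multiplicative isomorphisms over $k$.\qed

\begin{corollary}\label{cor-chain}
Let $G_\bullet$ be a simplicial object of $\cP$, and let $G_{\bullet,v}$ be its homogeneous part of degree $v$. There is an equivalence, natural in $G_\bullet$ and compatible with tensor products:
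$$\Psi(G_\bullet(\Omega^1))\simeq\prod_{v\ge0}G_{\bullet,v}(k)^\vee[-2v]\;.$$
\end{corollary}
\begin{proof}
On functors of degree $v$, the functor $G\mapsto\Psi(G(\Omega^1))[2v]$ takes its values in complexes concentrated in degree zero. These form an ordinary category. So the isomorphisms of theorem \ref{thm-core}, together with their compatibility with products, lift uniquely to the derived $\infty$-category. It remains to totalize.
\end{proof}

\section{The Hodge cohomology of $K(\Omega^a,n)$}\label{sec-main}

In this section we prove theorem \ref{thm-main}. We fix $a\ge0$ and $n\ge1$, and we write $K=K(\Omega^a,n)$.

We use two known ideas. The first is that $\bigoplus_b\Omega^b_X[b]$ is the algebra of functions on the space of maps from $\mathrm{Spec}(k\oplus k[-1])$ to $X$, and that $k\oplus k[-1]$ is the cohomology of the classifying stack of the divided power group. This is the point of view of \cite{MRT,Rak}, and it underlies the construction of $V$ in \cite{Mun}. The second is an adjunction which moves an infinitesimal scheme from the coefficients to the source. It is a form of Lawvere's right adjoint in synthetic differential geometry.

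\subsection{Reduction to coefficients in $\cO$}
Let $D=k\oplus D_+$ be a commutative algebra with a positive grading on $D_+$ and finite dimensional components. We call this grading the \emph{Hodge degree}. We use the standard resolution of $D$ as an augmented algebra:
$$Q_s=\Sym\big(\Sym_+^{\circ s}(D_+)\big)\;,\qquad\text{where }\Sym_+=\textstyle\bigoplus_{d\ge1}S^d\;.$$
Then $L\Omega^i_D=\Omega^i_{Q_\bullet}$ is a simplicial graded vector space. In each Hodge degree its normalized complex is finite dimensional, since a nondegenerate $s$-simplex with $s\ge1$ involves more than $s$ elements of $D_+$. Let $Z^i_D$ be the graded dual of $L\Omega^i_D$, and put $Z^{-1}_D=0$.

\begin{proposition}\label{prop-D}
Let $W$ be a finite dimensional vector space, and let $D=k\oplus W$ be the square zero extension, with $W$ in Hodge degree $1$. There is a multiplicative equivalence, natural in $W$:
\begin{align*}
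\bigoplus_b\RG\big(K,S^b_\cO(\Omega^1&\otimes W^\vee)\big)\\
&\simeq\LSym(Z^a_D[-n])\otimes\bigoplus_{v\ge0}\LSym^v(Z^{a-1}_D[-n])[-2v]\;.
\end{align*}
\end{proposition}
\begin{proof}
{\bf Step 1.} For $P\in\Pol$, the algebra $P^D=\Sym_P(\Omega^1_P\otimes W^\vee)$ belongs to $\Pol$, and
$$\Hom(P^D,A)=\Hom(P,A\otimes D)\;.$$
Hence the left Kan extension of $K$ along the functor $P\mapsto P^D$ is the presheaf $A\mapsto LK(A\otimes D)$. Using the resolution $A\otimes Q_\bullet$, we find that this presheaf is $K(M_D,n)$, where
$$M_D=\bigoplus_{i=0}^a\Omega^i\otimes_k L\Omega^{a-i}_D\;.$$
By adjunction we get a natural equivalence of algebras
$$\RG\big(K,\Sym_\cO(\Omega^1\otimes W^\vee)\big)\simeq\RG(K(M_D,n),\cO)\;.$$
The complex $\cO[K]$ is pseudo-coherent by propositions \ref{prop-pc} and \ref{prop-lin}. So the left hand side is the direct sum which appears in the statement.

{\bf Step 2.} The algebra $D$ is finite dimensional, so each homology group of $L\Omega^i_D$ is finite dimensional. By proposition \ref{prop-pc}, $M_D$ is pseudo-coherent. Proposition \ref{prop-lin} then gives
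$$\RG(K(M_D,n),\cO)\simeq\bigoplus_e\Psi\big(\Gamma^e(M_D[n])\big)\;.$$
Here $\Gamma^e$ is applied termwise, which is legitimate because the terms of $M_D(A)$ are free $A$-modules.

{\bf Step 3.} We have $M_D=H(\Omega^1)$, where $H=\bigoplus_i\Lambda^i\otimes\Omega^{a-i}_{Q_\bullet}$ is a simplicial object of $\cP$ which depends functorially on $D$. We apply corollary \ref{cor-chain} to $\Gamma^e\circ H[n]$. Since $\Lambda^i(k)=0$ for $i\ge2$,
$$H(k)=L\Omega^a_D\oplus L\Omega^{a-1}_D\;,$$
and the two summands come from the parts of $H$ of degrees $0$ and $1$. So the value on $k$ of the part of degree $v$ of $\Gamma^e\circ H[n]$ is
$$\Gamma^{e-v}(L\Omega^a_D[n])\otimes\Gamma^v(L\Omega^{a-1}_D[n])$$
if $v\le e$, and zero otherwise. This complex has finite dimensional homology groups, so its dual is equivalent to its graded dual
$$\LSym^{e-v}(Z^a_D[-n])\otimes\LSym^v(Z^{a-1}_D[-n])\;.$$
The comultiplication of divided powers is dual to the multiplication of symmetric powers. We conclude by shifting by $-2v$ and summing over $e$ and $v$.
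\end{proof}

\subsection{The Milnor monomials}
Let $W^\bullet$ be the cosimplicial vector space whose normalized complex is $k[-1]$. Thus $W^j=k^j$. Put $D^\bullet=k\oplus W^\bullet$. In a fixed Hodge degree, all the cosimplicial objects below are obtained by applying polynomial functors of bounded degree to $W^\bullet$. So their totalizations are finite. We always totalize in each Hodge degree separately.

\begin{lemma}\label{lm-Milnor}
The cohomology of $\Tot L\Omega^i_{D^\bullet}$ has a basis indexed by the monomials $\mu\in\cM_i$ which do not contain $\kappa$. The element indexed by $\mu$ has Hodge degree $w(\mu)$ and cohomological degree $c(\mu)$.
\end{lemma}
\begin{proof}
{\bf Step 1.} Let $C^\bullet=\Gamma(W^\bullet)$ be the divided power algebra on $W^\bullet$. By d\'ecalage and duality, $\Gamma^r(W^\bullet)$ is equivalent to $\Lambda^r(k)[-r]$, which is zero for $r\ge2$. So the quotient map of algebras $C^\bullet\to D^\bullet$ is a quasi-isomorphism. Hence $C_+^\bullet\to D_+^\bullet$ is a homotopy equivalence of cosimplicial graded vector spaces.

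For fixed $s$, the space $\Omega^i_{Q_s}$ is a functor of the graded vector space underlying the augmentation ideal, and every functor preserves cosimplicial homotopy equivalences. In each Hodge degree only finitely many values of $s$ contribute to the normalized complex. Therefore
$$\Tot L\Omega^i_{C^\bullet}\simeq\Tot L\Omega^i_{D^\bullet}\;.$$

{\bf Step 2.} For a finite dimensional vector space $W$, put $\ell(W)=k\otimes^L_{\Gamma(W)}L_{\Gamma(W)}$. The algebra $\Gamma(W)$ is a Hopf algebra, functorially in $W$. Translation therefore gives a natural equivalence $L_{\Gamma(W)}\simeq\Gamma(W)\otimes\ell(W)$ \cite[VII.3.1]{Ill}. It follows that
$$\Tot L\Omega^i_{C^\bullet}\simeq\Tot C^\bullet\otimes L\Lambda^i\big(\Tot\ell(W^\bullet)\big)\;.$$
The functor $\ell$ is additive, because $\Gamma(W\oplus W')=\Gamma(W)\otimes\Gamma(W')$. Hence $\Tot\ell(W^\bullet)\simeq\ell(k)[-1]$.

{\bf Step 3.} We have $\Gamma(k)=\bigotimes_{j\ge0}k[x_j]/(x_j^p)$, with $x_j$ of Hodge degree $p^j$. Each factor contributes one class to $H_0(\ell(k))$, for its generator, and one class to $H_1(\ell(k))$, for its relation. So
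$$\ell(k)[-1]\simeq\bigoplus_{j\ge0}k\,\xi_j\oplus\bigoplus_{j\ge1}k\,\tau_j\;,$$
where $\xi_j$ and $\tau_j$ have Hodge degree $p^j$, and cohomological degrees $1$ and $0$ respectively.

By d\'ecalage, $L\Lambda^r(k[-1])=k[-r]$ for all $r$, while $\Lambda^r(k)=0$ for $r\ge2$. Thus each $\xi_j$ occurs with an arbitrary exponent, and each $\tau_j$ with exponent at most $1$. Finally, the cohomology of $\Tot C^\bullet$ has a basis $1,\delta$, where $\delta$ has Hodge degree $1$ and cohomological degree $1$.
\end{proof}

\subsection{Proof of theorem \ref{thm-main}}
Proposition \ref{prop-D} for $W=W^\bullet$ gives an equivalence of simplicial objects. We compute the realizations of the two sides.

On the left, $(W^\bullet)^\vee$ is the simplicial vector space $k[1]$. The normalized complex of $S^b_\cO(\Omega^1[1])$ is bounded, so its realization commutes with $\RG(K,-)$. By d\'ecalage this realization is $\Omega^b[b]$, compatibly with products. So we obtain $\bigoplus_b\RG(K,\Omega^b[b])$.

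On the right, realization commutes with sums, with tensor products and with $\LSym$. Let $Z^i$ be the realization of $Z^i_{D^\bullet}$, that is, the graded dual of $\Tot L\Omega^i_{D^\bullet}$. We get a multiplicative equivalence
\begin{equation}\label{eq-final}
\bigoplus_b\RG(K,\Omega^b[b])\simeq\LSym(Z^a[-n])\otimes\bigoplus_v\LSym^v(Z^{a-1}[-n])[-2v]\;.
\end{equation}

By lemma \ref{lm-Milnor}, $Z^a[-n]$ is the sum of the complexes $k[c(\mu)-n]$, where $\mu\in\cM_a$ does not contain $\kappa$. Similarly, multiplication by $\kappa$ indexes the summands of $Z^{a-1}[-n]$ by the $\mu\in\cM_a$ which contain $\kappa$. So the cohomology algebra of the right hand side of \eqref{eq-final} is $\bigotimes_{\mu\in\cM_a}\cS(n-c(\mu))$. An element of degree $t$ and weight $e$ in the factor $\mu$ has cohomological degree $t+2e\eta(\mu)$ and Hodge degree $e\,w(\mu)$.

It remains to identify the gradings. By section \ref{subsec-bc} we may assume that $k$ is infinite. The equivalence \eqref{eq-final} commutes with the homotheties of $W^\bullet$. The homothety of ratio $\lambda$ acts by $\lambda^b$ on the summand of index $b$ on the left, and on the part of Hodge degree $b$ on the right. Hence $b=e\,w(\mu)$. Comparing cohomological degrees gives $m-b=t+2e\eta(\mu)$. Finally, multiplication by $\lambda$ on $\Omega^a$ induces multiplication by $\lambda$ on $M_D$, hence by $\lambda^e$ on $\Gamma^e(M_D[n])$. So $e$ is the weight of the operation.\qed

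\section{Applications}\label{sec-appl}

\subsection{Operations of weight one}
The part of weight one of $\cS(d)$ is a line in degree $d$. So theorem \ref{thm-main} gives the following statement.

\begin{corollary}\label{cor-one}
For $n\ge1$, the operations of weight one defined on $H^n(-,\Omega^a)$ have a basis
$$\theta_\mu:H^n(-,\Omega^a)\to H^{n+i(\mu)}(-,\Omega^{w(\mu)})\;,\qquad\mu\in\cM_a\;,$$
where $i(\mu)=w(\mu)-c(\mu)+2\eta(\mu)$.
\end{corollary}

\begin{example}
For $a=1$ the list is as follows, with $j\ge0$ for $\xi_j$ and $j\ge1$ for $\tau_j$:
$$\begin{array}{c|cccccc}
\mu&\kappa&\delta\kappa&\xi_j&\delta\xi_j&\tau_j&\delta\tau_j\\ \hline
i(\mu)&2&2&p^j-1&p^j-1&p^j&p^j\\
w(\mu)&0&1&p^j&p^j+1&p^j&p^j+1
\end{array}$$
These bidegrees are pairwise distinct. So a nonzero operation of weight one on $H^n(-,\Omega^1)$ is determined by its bidegree, up to a scalar. This characterizes the de Rham differential ($\mu=\delta\xi_0$), the obstruction class of \cite{DI} ($\mu=\kappa$) and the operation $V$ of \cite{Mun} ($\mu=\xi_1$).
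\end{example}

\subsection{Operations which lower the degree of forms}

\begin{corollary}\label{cor-lower}
Let $n\ge1$.
\begin{itemize}
\item[(i)] If $b<a-1$, every operation $H^n(-,\Omega^a)\to H^m(-,\Omega^b)$ is constant.
\item[(ii)] If $a\ge2$, the space of operations $H^n(-,\Omega^a)\to H^m(-,\Omega^{a-1})$ has dimension one for $m=n+2$, and is zero for all other $m$.
\item[(iii)] The graded vector space $H^*(K(\Omega^1,n),\cO)$ is isomorphic to the singular cohomology $H^*(K(\Z,n+2);k)$.
\end{itemize}
\end{corollary}
\begin{proof}
For $\mu\in\cM_a$ we have $w(\mu)\ge a-1$, with equality only if $\mu=\kappa\xi_0^{a-1}$. This gives (i) and (ii). In (iii), only the factor $\mu=\kappa$ contributes. Its part of weight $e$ is the cohomology of $\LSym^e(k[-n])[-2e]$. By d\'ecalage this complex is $L\Gamma^e(k[-n-2])$, which is dual to $\LSym^e(k[n+2])$. We conclude by the Dold--Thom theorem.
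\end{proof}

\subsection{Stable operations}
A \emph{stable operation} of degree $i$ from $\Omega^a$ to $\Omega^b$ is a family of pointed operations $H^n(-,\Omega^a)\to H^{n+i}(-,\Omega^b)$ which commute with suspension. Equivalently, it is an element of $\lim_n\widetilde H^{n+i}(K(\Omega^a,n),\Omega^b)$.

\begin{corollary}\label{cor-stable}
The space of stable operations of degree $i$ from $\Omega^a$ to $\Omega^b$ is the direct sum of its parts of weight $q=p^h$, $h\ge0$. The dimension of the part of weight $q$ is the coefficient of $s^au^bz^i$ in
$$A_h(z)\,\big(1+u^qz^{q-1}\big)\big(1+sz^{2q}\big)\;\frac{\prod_{j\ge1}\big(1+s\,u^{qp^j}z^{qp^j}\big)}{\prod_{j\ge0}\big(1-s\,u^{qp^j}z^{qp^j-1}\big)}\;.$$
\end{corollary}
\begin{proof}
Over each $A\in\Pol$, the map $\Sigma K(\Omega^a,n)\to K(\Omega^a,n+1)$ is $(2n+1)$-connected. So the inverse system is eventually constant, and we may fix an $n$ which is large compared with $b$ and $i$.

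Only the monomials with $w(\mu)\le b$ contribute, and they satisfy $c(\mu)\le w(\mu)\le b$. By section \ref{subsec-LSym}, an element of positive weight in one of the corresponding factors has degree $t\ge n-c(\mu)$. So it gives a class with $m\ge n$. Since $n>i$, no product of such elements from two different factors lies in $H^{n+i}$.

We are left with the elements of a single factor $\cS(n-c(\mu))$ of degree $n-c(\mu)+l$, with $l\le i<n-c(\mu)$. These have weight $q=p^h$, and they are counted by the coefficient of $z^l$ in $A_h(z)$. By theorem \ref{thm-main}, they satisfy
$$b=q\,w(\mu)\;,\qquad i=l+q\,w(\mu)-c(\mu)+2q\,\eta(\mu)\;.$$
Summing over all monomials $\mu$ gives the formula.
\end{proof}

\end{document}
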